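\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,array,longtable}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\tA}{\mathrm{A}}
\newcommand{\tD}{\mathrm{D}}
\newcommand{\tE}{\mathrm{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Type}{\operatorname{Type}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\no}[1]{\ensuremath{#1^{\circ}}}
\newcommand{\ul}[1]{\underline{#1}}

\numberwithin{equation}{section}
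\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Del Pezzo surfaces with infinite automorphism groups]{A short classification of del Pezzo surfaces\\ with infinite automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Cheltsov--Prokhorov classification of Du Val del Pezzo surfaces with infinite automorphism groups, by comparing the dimension of the group with the difference between the degree and the Picard rank.
\end{abstract}

\maketitle

The ground field $\Bbbk$ is algebraically closed of characteristic $0$, and all surfaces are projective.

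\section{Introduction}
\label{section:intro}

A smooth del Pezzo surface $X$ of degree $d$ has Picard rank $\rho(X)=10-d$, and its automorphism group has dimension $\max\{2d-10,0\}$. In other words, if we put
$$
\delta(X)=K_X^2-\rho(X),
$$
then $\dim\Aut(X)=\max\{\delta(X),0\}$. Once Du Val singularities are allowed, many more surfaces have infinite automorphism groups. Cheltsov and Prokhorov found all of them, and the purpose of this paper is to give a simpler proof of their result.

\begin{maintheorem}[\cite{CP}]
A Du Val del Pezzo surface has infinite automorphism group if and only if it is isomorphic to one of the surfaces \no1--\no{53} of Big Table in Section~\ref{section:table}. The groups $\Aut^0(X)$ and the other invariants of these surfaces are as listed there.
\end{maintheorem}

In degrees $1$ and $2$, the theorem is a short exercise on invariant polynomials. The remaining forty rows come from the following statement, which says that the formula for smooth surfaces almost always survives.

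\begin{theorem}
\label{theorem:delta}
Let $X$ be a Du Val del Pezzo surface of degree $d\geqslant 3$.
\begin{enumerate}
\item One has $\dim\Aut(X)=\max\{\delta(X),0\}$, unless $X$ is one of the surfaces \no{22}, \no{23}, \no{35}. For these, $\delta(X)=0$ and $\Aut^0(X)\cong\Gm$.
\item If $\delta(X)\geqslant 1$ and $d\leqslant 7$, then $X$ is determined up to isomorphism by $d$ and the conjugacy class of the root subsystem generated by the $(-2)$-curves of its minimal resolution.
\end{enumerate}
\end{theorem}

Thus, apart from three rows, the part of Big Table with $3\leqslant d\leqslant 7$ is the list of subsystems of rank at least $11-2d$ in $\tE_6$, $\tD_5$, $\tA_4$, $\tA_2\tA_1$, $\tA_1$. Moreover, to find $\Aut^0(X)$ it is enough to exhibit $\delta(X)$ independent one-parameter subgroups.

The idea behind Theorem~\ref{theorem:delta} is this. Blowing up a smooth point that lies on $k\leqslant 2$ lines lowers $\delta$ by exactly $2-k$, and lowers the dimension of the group by at most $2-k$. So a surface with unexpected automorphisms leads, by blow ups, to a surface of degree $2$, where everything is explicit. If there are no unexpected automorphisms, then the center of the blow up has an orbit of the largest possible dimension, and this gives uniqueness.

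We know of two earlier proofs of Main Theorem. The one in \cite{CP} goes through a classification of weakly minimal surfaces by means of extremal contractions and the Fano--Weil index. It uses the known lists of singular del Pezzo surfaces, such as \cite{BW,CT}, and bounds the groups one surface at a time. Martin and Stadlmayr \cite{MS} independently treat all characteristics, by computing stabilizers in $\PGL_3$ along sequences of blow ups of the plane. The fifty rows that admit a $\Gm$-action are also covered by the theory of Cox rings \cite{Hug,HH}. For cubic surfaces see also \cite{Sak}, and for the groups of components see \cite{Vir}.

Our proof uses none of these classifications, but it borrows several things. The description of the group of a blow up as a stabilizer is basic in \cite{CP,MS}, and \cite{Vir} applies it to intersection points of lines. The reduction of degree $2$ to plane quartics is the one of \cite{CP}, and plane curves with a one-parameter symmetry group were enumerated by du Plessis and Wall \cite{dPW}. The use of root subsystems goes back to Du Val (see \cite{Dem,Dol}). The equations in Big Table, their numbering, and many of the explicit automorphisms in Section~\ref{section:proof} are from \cite{CP}.

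\begin{remark}
We have changed one entry of the table. In the preprint version of \cite{CP}, the second equation of \no{46} reads $u_0v_1+u_1v_2=0$. This gives a surface with a point of type $\tA_2$, namely \no{43}. We use $u_0v_1+u_2v_2=0$ instead.
\end{remark}

The paper is arranged as follows. Section~\ref{section:prelim} collects standard facts and studies one blow up. Section~\ref{section:low} settles degrees $1$ and $2$. We prove Theorem~\ref{theorem:delta} in Section~\ref{section:dimension}, and deduce the list of surfaces and groups in Section~\ref{section:proof}. Section~\ref{section:table} contains Big Table. Its three auxiliary columns are verified in Appendix~\ref{section:appendix}.

\subsection*{Notations}
We follow \cite{CP}.
\begin{itemize}
\item $\BB_n$ is a Borel subgroup of $\PGL_n$, and $\UU_n$ is its unipotent radical.
\item In $\Ga\rtimes_{(n)}\Gm$ the torus acts with weight $\pm n$, so that $\Ga\rtimes_{(1)}\Gm\cong\BB_2$.
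\item $\Type(X)$ is the type of the singularities of $X$, and $\#(X)$ is the number of lines on $X$.
\item The Fano--Weil index $\tau(X)$ is the largest integer that divides $-K_X$ in the Weil class group.
\item On a weighted projective space, $y_i,y_i',y_i''$ are coordinates of weight $i$.
\end{itemize}

\section{Lines, roots and blow ups}
\label{section:prelim}

Let $X$ be a Du Val del Pezzo surface of degree $d$. Its minimal resolution $\widetilde X$ is a weak del Pezzo surface, and $X$ is the anticanonical model of $\widetilde X$. The group $\Aut(X)=\Aut(\widetilde X)$ is linear algebraic, so it is infinite exactly when it contains $\Ga$ or $\Gm$. If $r$ is the number of $(-2)$-curves on $\widetilde X$, then
\begin{equation}
\label{eq:delta}
\rho(X)=10-d-r,\qquad \delta(X)=2d+r-10.
\end{equation}
A \emph{line} on $X$ is the image of a $(-1)$-curve. Every line and every singular point is $\Aut^0(X)$-invariant.

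\begin{theorem}[{\cite{Dem,HW}, \cite[Chapter~8]{Dol}}]
\label{theorem:standard}
The following assertions hold.
\begin{enumerate}
\item A general curve in $|-K_X|$ is smooth. If $d=1$, then $X$ is a sextic in $\PP(1,1,2,3)$. If $d=2$, then $X$ is a double plane branched over a quartic with simple singularities. If $d\geqslant 3$, then $|-K_X|$ embeds $X$ into $\PP^d$, and its lines are the usual ones. If $d\geqslant 4$, the image is an intersection of quadrics.
\item If $d\geqslant 8$, then $X$ is $\PP^2$, $\PP^1\times\PP^1$, $\PP(1,1,2)$ or $\FF_1$. Only the last of these contains a line.
\item If $d\leqslant 7$, the Mori cone of $\widetilde X$ is generated by its finitely many $(-1)$-curves and $(-2)$-curves.
\end{enumerate}
\end{theorem}

The four surfaces in (2) are the rows \no{50}--\no{53}. Their groups are classical, and each has dimension $\delta(X)$. In (3), the union of the negative curves supports an ample divisor. Hence, for $d\leqslant 7$, \emph{the union of the lines on $X$ is connected and contains $\Sing(X)$}.

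Write $K=K_{\widetilde X}$. A class $e\in\Pic(\widetilde X)$ is \emph{exceptional} if $e^2=K\cdot e=-1$, and is a \emph{root} if $e^2=-2$ and $K\cdot e=0$. For $d=3,4,5,6,7$, the pair $(\Pic(\widetilde X),K)$ depends only on $d$, and the roots form a system of type $\tE_6$, $\tD_5$, $\tA_4$, $\tA_2\tA_1$, $\tA_1$, respectively. The $(-2)$-curves are a base of a subsystem $R(X)$ of type $\Type(X)$. The roots orthogonal to an exceptional class form a subsystem $\tD_5$ if $d=3$, and $\tA_4$ if $d=4$.

We recall the subsystems of these root systems, up to the Weyl group (see \cite{Dyn} or \cite[\S10]{Osh}).
\begin{itemize}
\item Subsystems of $\tA_n$ correspond to partitions of $n+1$.
\item A subsystem of $\tD_5=\{\pm\varepsilon_i\pm\varepsilon_j\}$ is obtained by splitting the five coordinates into blocks. A block of size $m$ carries either $\tA_{m-1}$ or, if $m\geqslant 2$, the system $\tD_m$. We denote these blocks by $m$ and $\ul m$, respectively. Here $\tD_2=2\tA_1$ and $\tD_3=\tA_3$.
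\item A subsystem of $\tE_6$ is determined by its type. The types of rank at least $5$ are
\begin{equation}
\label{eq:E6}
\tE_6,\quad \tA_5\tA_1,\quad 3\tA_2,\quad \tD_5,\quad \tA_5,\quad \tA_4\tA_1,\quad \tA_32\tA_1,\quad 2\tA_2\tA_1.
\end{equation}
\end{itemize}

\begin{lemma}
\label{lemma:classes}
Let $d\geqslant 3$. An exceptional class $e$ is the class of a $(-1)$-curve if and only if $e\cdot C\geqslant 0$ for every $(-2)$-curve $C$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $e$ is effective. Since $-K\cdot e=1$, we have $e=L+D$, where $L$ is a $(-1)$-curve and $D$ is a sum of $(-2)$-curves. The equality $e^2=L^2$ gives $e\cdot D=D^2/2$, which is negative unless $D=0$. The converse is clear.
\end{proof}

In particular, $X$ has a line in its smooth locus exactly when some exceptional class is orthogonal to $R(X)$. In this case $\tau(X)=1$, because such a line is a Cartier divisor of degree $1$.

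\begin{lemma}
\label{lemma:blowup}
Let $d\geqslant 3$, let $P\in X$ be a smooth point, and let $k$ be the number of lines through $P$.
\begin{enumerate}
\item One has $k\leqslant 3$, and $k\leqslant 2$ if $d\geqslant 4$. The orbit of $P$ has dimension at most $\max\{2-k,0\}$.
\item The blow up of $\widetilde X$ at $P$ is the minimal resolution of a Du Val del Pezzo surface $X_P$ of degree $d-1$. Its $(-2)$-curves are those of $\widetilde X$ and the proper transforms of the lines through $P$. Hence
$$
\delta(X_P)=\delta(X)-2+k.
$$
\item The group $\Aut^0(X_P)$ is the identity component of the stabilizer of $P$ in $\Aut^0(X)$.
\item The exceptional curve gives a line $E_P\subset X_P$ that contains exactly $k$ singular points.
\end{enumerate}
Every Du Val del Pezzo surface of degree at least $2$ with a chosen line is of the form $(X_P,E_P)$.
\end{lemma}

\begin{proof}
The lines through $P$ lie in the tangent plane at $P$, and $X$ is a cubic or an intersection of quadrics. This bounds $k$. The $\Aut^0(X)$-orbit of $P$ lies on each of these lines, so (1) follows.

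The proper transform of an irreducible curve $C\subset X$ has anticanonical degree $\deg C-\mult_PC$. This number is non-negative, and it vanishes only if $C$ is a line through $P$. Together with \eqref{eq:delta}, this gives (2). Assertion (3) holds because a connected group preserves every $(-1)$-curve. Two lines through $P$ have no other common point, so they are contracted to different points of $X_P$, which gives (4).

Finally, contracting a $(-1)$-curve on a weak del Pezzo surface yields a weak del Pezzo surface. The image point lies on no $(-2)$-curve, since there was no $(-3)$-curve before the contraction.
\end{proof}

\begin{corollary}
\label{corollary:lower}
If $d\geqslant 3$, then $\dim\Aut(X)\geqslant\delta(X)$.
\end{corollary}

\begin{proof}
This is true for $d\geqslant 8$. Otherwise $X=Z_P$ with $k\leqslant 2$, and descending induction on $d$ gives $\dim\Aut(X)\geqslant\dim\Aut(Z)-(2-k)\geqslant\delta(Z)-(2-k)=\delta(X)$.
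\end{proof}

Three rows of Big Table have no equation. The surface \no{38} is the blow up of $\PP(1,2,3)$ at the point $(1:0:0)$, which lies in the open orbit and hence on no line. The surfaces \no{48} and \no{49} are the anticanonical models of the plane blown up at two infinitely near and at two distinct points, respectively.

\begin{lemma}
\label{lemma:types}
The surfaces \no{14}--\no{49} are Du Val del Pezzo surfaces of the listed degrees and types.
\end{lemma}

\begin{proof}
The cases \no{38}, \no{42}, \no{47}--\no{49} are clear. In the other cases, adjunction gives the degree and the ampleness of $-K_X$, so we only have to identify the singular points.

The surfaces \no{37}, \no{39}, \no{40}, \no{41} are the blow ups of the base schemes of pencils of conics. The surface \no{46} is the blow up of the ideal $(u_0^2,u_0u_2,u_1u_2)$, generated by the minors of its two linear equations in $v_0,v_1,v_2$. These schemes are curvilinear, with local lengths $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ and $(2,1)$. A point of length $m$ produces a point of type $\tA_{m-1}$.

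By the Jacobian criterion, the remaining surfaces are smooth away from the coordinate points. With six exceptions, each singular point is either a quasi-smooth point $\frac1n(1,-1)$, or has a local equation that reduces to $uv=w^n$. For example, after eliminating one variable at $(0:0:0:0:1)$, the equations of \no{27} and \no{32} become
$$
x_2(x_3+x_1^2)=-x_1x_3^2\qquad\text{and}\qquad (x_0+x_3^2)(x_1+x_3^2)=x_3^4,
$$
so that $n=5$ and $n=4$. The exceptions are the points $(0:0:0:1)$ of the following surfaces.
\begin{itemize}
\item On \no{14}, \no{17}, \no{22}, completing the square in $x_0$ gives the normal forms of $\tE_6$, $\tD_5$, $\tD_4$.
\item On \no{24}, \no{26}, \no{31}, the point is the quotient of $\tA_2$, $\tA_3$, $\tA_1$ by $\mumu_4$, $\mumu_2$, $\mumu_2$, acting freely off the origin. As $K_X$ is Cartier, it is a Du Val point whose group has order $12$, $8$, $4$. As $r\leqslant 5$, its type is $\tD_5$, $\tD_4$, $\tA_3$.\qedhere
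\end{itemize}
\end{proof}

\section{Del Pezzo surfaces of degree $1$ and $2$}
\label{section:low}

\begin{proposition}
\label{proposition:d1}
If $d=1$, then $\Aut(X)$ is infinite exactly for the surfaces \no1--\no4. For each of them, $\Aut^0(X)\cong\Gm$.
\end{proposition}

\begin{proof}
Write $X$ as $w^2=z^3+a(x,y)z+b(x,y)$, where $a$ and $b$ are forms of degree $4$ and $6$ with $4a^3+27b^2\ne 0$. An automorphism that preserves this shape can only rescale $z$ and $w$, and after a weighted homothety it fixes both. So $\Aut(X)$ is the subgroup of $\GL_2$ that fixes $a$ and $b$.

The forms $a$ and $b$ cannot both be polynomials in one linear form $x$, since the point $(0:1:0:0)$ would not be Du Val. This excludes $\Ga$. The invariants of a diagonal subgroup $\Gm$ are spanned by monomials $x^iy^j$ with a fixed ratio $i:j$, and we may assume that $i\geqslant j>0$. Up to scaling, this leaves
$$
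(a,b)=(0,x^5y),\quad (x^3y,0),\quad (0,x^4y^2),\quad (\alpha x^2y^2,\beta x^3y^3).
$$
These are the surfaces \no1--\no4, of types $\tE_8$, $\tE_7\tA_1$, $\tE_6\tA_2$, $2\tD_4$. In each case the stabilizer has identity component $\Gm$.
\end{proof}

\begin{proposition}
\label{proposition:d2}
Let $d=2$. Then $\Aut(X)$ is infinite if and only if $X$ can be given by $w^2=f(x,y,z)$, where $f$ is in the following table:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c||c|c|c|}
\hline
\no5&x(y^3+x^2z)&\tE_7&\no{10}&xz(y^2+xz)&2\tA_3\tA_1\\
\no6&xy(y^2+xz)&\tD_6\tA_1&\no{11}&y^4+x^3z&\tE_6\\
\no7&(y^2+xz)^2-x^4&\tA_7&\no{12}&y(y^3+x^2z)&\tD_5\tA_1\\
\no8&z(y^3+x^2z)&\tA_5\tA_2&\no{13}&(xz+y^2)(xz+\lambda y^2),\ \lambda\ne0,1&2\tA_3\\
\no9&xyz(x+y)&\tD_43\tA_1&&&\\
\hline
\end{array}
$$
The group $\Aut^0(X)$ is $\Ga$ for \no7, and $\Gm$ in the other cases.
\end{proposition}

\begin{proof}
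The group $\Aut(X)$ is the stabilizer of $f$ in $\GL_3$ modulo $\pm1$. The form $f$ has no multiple factors, and it is not a form in two variables.

A subgroup $\Ga\subset\GL_3$ is generated, in suitable coordinates, by $y\partial_z$ or by $x\partial_y-2y\partial_z$. The rings of invariants are $\Bbbk[x,y]$ and $\Bbbk[x,q]$, where $q=y^2+xz$. Only the second case can occur, and then $f$ is proportional to $(q-\alpha x^2)(q-\beta x^2)$ with $\alpha\ne\beta$. Adding a multiple of $x$ to $z$ and scaling, we get \no7.

The form $f$ is fixed by a diagonal subgroup $\Gm$ exactly when the exponents of its monomials are collinear. As $f$ is not a monomial, this means that, up to a scalar and a permutation of the variables,
$$
f=m\prod_{i=1}^n(y^{a+b}+\lambda_ix^az^b),\qquad n\geqslant 1,\quad a\geqslant b\geqslant 0,\quad \gcd(a,b)=1,
$$
where $m$ is a square-free monomial and the $\lambda_i$ are distinct and non-zero. If $(a,b)=(3,1)$, we get \no{11}. If $(a,b)=(2,1)$, we get \no5, \no8, \no{12}. If $(a,b)=(1,1)$, we get \no6, \no{10}, \no{13}. If $(a,b)=(1,0)$, then $z$ divides $m$, and we get \no9.

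The types are those of the curves $f=0$, and they are all different. So in the cases other than \no7 the group $\Aut^0(X)$ is a torus. It has rank $1$ because $f$ is not a monomial. In the case \no7 the group is unipotent, and all non-zero matrices in its Lie algebra have rank $2$. Every two-dimensional space of strictly upper triangular $3\times3$ matrices contains a matrix of rank $1$. Hence the group is $\Ga$.
\end{proof}

\section{The dimension of the automorphism group}
\label{section:dimension}

In this section, we prove Theorem~\ref{theorem:delta}. We first look for points to blow up.

\begin{lemma}
\label{lemma:fixed}
Let $3\leqslant d\leqslant 7$, and let $H\subset\Aut(X)$ be a subgroup $\Ga$ or $\Gm$ that fixes no smooth point of $X$. Then $\delta(X)\geqslant 1$. Moreover, if $H\cong\Ga$, then $X$ has exactly one singular point, and every line passes through it.
\end{lemma}

\begin{proof}
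Let $H\cong\Gm$. The fixed locus has the same Euler characteristic as $X$ (see \cite{BB}), so
$$
\rho(X)+2=|\Sing(X)|\leqslant r\leqslant 7-\rho(X).
$$
Thus $\rho(X)\leqslant 2<d$.

Let $H\cong\Ga$. It acts non-trivially on every line. So every line contains exactly one fixed point, which is singular on $X$. Two lines can meet only at a fixed point. Since the union of the lines is connected and contains $\Sing(X)$, the last assertion follows. In particular, $R(X)$ is irreducible.

Suppose that $\delta(X)\leqslant 0$, so that $1\leqslant r\leqslant 10-2d$. Then either $d=3$ and $R(X)$ is one of $\tA_1,\dots,\tA_4,\tD_4$, or $d=4$ and $R(X)$ is $\tA_1$ or $\tA_2$. Such a subsystem is conjugate into $\tD_5\subset\tE_6$ or into $\tA_4\subset\tD_5$, respectively. It is therefore orthogonal to an exceptional class. This gives a line that misses the singular point, a contradiction.
\end{proof}

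\begin{definition}
The surface $X$ is \emph{special} if $\dim\Aut(X)>\max\{\delta(X),0\}$.
\end{definition}

\begin{proposition}
\label{proposition:special}
The special surfaces of degree $d\geqslant 2$ are \no{11}, \no{12}, \no{13}, \no{22}, \no{23} and \no{35}. Each of them has $\delta(X)=0$ and $\Aut^0(X)\cong\Gm$.
\end{proposition}

\begin{proof}
For $d=2$, this follows from Proposition~\ref{proposition:d2}. The surfaces \no{22}, \no{23}, \no{35} are special: they have $\delta=0$, and $\Gm$ acts on them with weights $(1,0,0,-2)$, $(0,0,1,-1)$, $(0,0,1,-1)$.

Now let $X$ be special of degree $d\geqslant 3$, and assume the proposition in degree $d-1$. Then $d\leqslant 7$. Put $G=\Aut^0(X)$ and $\delta=\delta(X)$. By induction and Lemma~\ref{lemma:blowup}, every smooth point $P$ with infinite stabilizer satisfies
\begin{equation}
\label{eq:key}
\delta(X_P)=\delta-2+k\geqslant 0.
\end{equation}

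\emph{Step 1: one has $\delta\leqslant 0$.} Suppose that $\delta\geqslant 1$, so that $\dim G\geqslant\delta+1\geqslant 2$. Consider a smooth point $P$.
\begin{itemize}
\item The case $k\geqslant 2$ is impossible. Indeed, here $\Aut^0(X_P)=G$. For $k=2$, the surface $X_P$ would be special with $\delta(X_P)\geqslant 1$. For $k=3$, it would have degree $2$, where all groups have dimension at most $1$.
\item If $k=1$, then $\dim\Aut(X_P)\geqslant\delta>\delta(X_P)\geqslant 0$, so $X_P$ is special. Hence $\Aut^0(X_P)\cong\Gm$ and $\delta(X_P)=0$. Such points exist because $X$ contains a line. Therefore $\delta=1$ and $\dim G=2$.
\item If $k=0$, the stabilizer of $P$ is then finite by \eqref{eq:key}.
\end{itemize}
So no subgroup $\Ga\subset G$ fixes a smooth point. On the other hand, such a subgroup exists. Otherwise $X$ would be toric, $-K_X$ would be a sum of $\rho(X)+2$ curves, and we would have $\delta\geqslant 2$. By Lemma~\ref{lemma:fixed}, the surface $X$ has a single singular point, which lies on all its lines.

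Take $P$ with $k=1$. The special surface $X_P$ also has a single singular point, so it is \no{11} or \no{22}. The anticanonical curve $z=0$ on \no{11}, or $x_3=0$ on \no{22}, consists of at least two distinct lines and lies in the smooth locus. The line $E_P$ is not one of its components, and has intersection number $1$ with it. So some component is disjoint from $E_P$. Its image is a line in the smooth locus of $X$, a contradiction.

\emph{Step 2: reduction to degree $d-1$.} Since $\delta\leqslant 0$, Lemma~\ref{lemma:fixed} provides a smooth point $P$ with infinite stabilizer. Then $k\geqslant 2$ by \eqref{eq:key}, so that $G=\Aut^0(X_P)$. Recall that $E_P$ contains $k$ singular points.

If $k=3$, then $X_P$ has degree $2$ and its branch curve has three collinear singular points, so $X_P$ is \no9. If $k=2$, then $\delta=\delta(X_P)=0$, so $X_P$ is special and has at least two singular points. It is not \no{35}, since $X$ would then be the smooth quintic, whose group is finite. Thus $X_P$ is one of \no9, \no{12}, \no{13}, \no{23}, and $G\cong\Gm$.

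\emph{Step 3: the equation of $X$.} Let $d=3$. In coordinates $(x:y:z:w)$ with $P=(0:0:0:1)$, the cubic $X$ is given by
$$
\ell w^2+2qw+c=0,
$$
where $\ell,q,c$ are forms in $x,y,z$. Then $X_P$ is the double plane with $f=q^2-\ell c$, and $E_P$ lies over $\ell=0$. The pair $(f,\ell)$ determines $q$ up to sign and a multiple of $\ell$, and both are absorbed by a change of $w$. So any presentation $f=q^2-\ell c$ gives an equation of $X$.

The position of the singular points forces $\ell=z$ for \no9, and $\ell=y$ for \no{12} and \no{13}. For \no9 and \no{12}, we take $q=0$ and obtain
$$
zw^2=xy(x+y)\qquad\text{and}\qquad x^2z=y(w-y)(w+y).
$$
Both are \no{22}. For \no{13}, we take $q=xz+\frac{1+\lambda}{2}y^2$ and obtain
$$
-2xzw=y\Big(w^2+(1+\lambda)wy+\tfrac{(1-\lambda)^2}{4}y^2\Big).
$$
The right side has three distinct linear factors, none proportional to $w$. So this is \no{23}.

Let $d=4$, so that $X_P$ is a cubic $x_0x_2x_3=c(x_0,x_1)$ in the family \no{23}. Let $V$ be the surface $y_2y_2'=y_1c(y_1,y_1')$ in the family \no{35}. Its smooth point $Q=(0:1:0:0)$ lies on two lines. The projection from $Q$ is given by $(y_1^2:y_1y_1':y_2:y_2')$, and it identifies $V_Q$ with $X_P$. Both $E_Q$ and $E_P$ are the line joining the two singular points. Hence $X\cong V$.
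\end{proof}

Together with Corollary~\ref{corollary:lower}, this proves Theorem~\ref{theorem:delta}(1). In particular, $\dim\Aut(X)=\delta(X)$ whenever $d\geqslant 3$ and $\delta(X)\geqslant 1$. Any two bases of a root system are conjugate under its Weyl group, so Theorem~\ref{theorem:delta}(2) follows from the next statement.

\begin{proposition}
\label{proposition:rigid}
Let $X$ and $X'$ be Du Val del Pezzo surfaces of degree $d\geqslant 3$, with $\delta(X)\geqslant 1$. Let $\varphi\colon\Pic(\widetilde X)\to\Pic(\widetilde X')$ be an isometry that preserves the canonical class and induces a bijection between the classes of $(-2)$-curves. Then $\varphi$ comes from an isomorphism $X\cong X'$.
\end{proposition}

\begin{proof}
We have $\delta(X')=\delta(X)$, and $\varphi$ also matches the $(-1)$-curves by Lemma~\ref{lemma:classes}. If there are none, both surfaces are $\PP^2$, or $\PP^1\times\PP^1$, or $\PP(1,1,2)$, and the assertion is clear.

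Otherwise we use descending induction on $d$. Contract a $(-1)$-curve $E$ and the curve $\varphi(E)$, so that $X=Z_P$ and $X'=Z'_{P'}$. Here $k\leqslant 2$, so $\delta(Z)\geqslant 1$. The $(-2)$-curves of $\widetilde Z$ are those of $\widetilde X$ orthogonal to $E$. By induction, we may assume that $Z'=Z$ and that $\varphi$ is the identity on $\Pic(\widetilde Z)$.

A $(-1)$-curve $L\subset\widetilde Z$ contains $P$ exactly when $L-E$ is the class of a $(-2)$-curve. So $P$ and $P'$ lie on the same $k$ lines. The smooth points of $Z$ that lie on precisely these lines form an irreducible variety $S$ of dimension $2-k$. The $\Aut^0(Z)$-orbits of $P$ and $P'$ lie in $S$, and by Theorem~\ref{theorem:delta}(1) both have dimension
$$
\delta(Z)-\delta(X)=2-k.
$$
So both are open in $S$, and they coincide. An element of $\Aut^0(Z)$ that sends $P$ to $P'$ lifts to the required isomorphism.
\end{proof}

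\section{The proof of Main Theorem}
\label{section:proof}

By Section~\ref{section:low} and Theorem~\ref{theorem:standard}(2), we may assume that $3\leqslant d\leqslant 7$. By Theorem~\ref{theorem:delta}(1), it remains to identify the surfaces with $\delta(X)\geqslant 1$ and their groups.

\begin{proposition}
\label{proposition:list}
The Du Val del Pezzo surfaces with $3\leqslant d\leqslant 7$ and $\delta(X)\geqslant 1$ are the surfaces \no{14}--\no{49} other than \no{22}, \no{23}, \no{35}.
\end{proposition}

\begin{proof}
The condition $\delta(X)\geqslant 1$ says that $R(X)$ has rank at least $11-2d$. Here are all such subsystems, in the order of the rows of Big Table. For $d=6$, we give a partition of $3$ and a partition of $2$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|c|}
\hline
d&\text{subsystems}&\text{rows}\\
\hline
3&\text{the eight types in \eqref{eq:E6}}&\no{14}\text{--}\no{21}\\
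\hline
4&(\ul5),\ (\ul3,\ul2),\ (\ul4,1),\ (5),\ (\ul3,2),\ (\ul2,3),\ (\ul2,\ul2,1),&\no{24}\text{--}\no{30}\\
&(\ul3,1,1),\ (4,1),\ (3,2),\ (\ul2,2,1)&\no{31}\text{--}\no{34}\\
\hline
5&(5),\ (4,1),\ (3,2),\ (3,1,1),\ (2,2,1),\ (2,1,1,1)&\no{36}\text{--}\no{41}\\
\hline
6&(3;2),\ (3;1,1),\ (2,1;2),\ (1,1,1;2),\ (2,1;1,1),\ (1,1,1;1,1)&\no{42}\text{--}\no{47}\\
\hline
7&\tA_1,\ \varnothing&\no{48},\ \no{49}\\
\hline
\end{array}
$$
By Theorem~\ref{theorem:delta}(2), each subsystem belongs to at most one surface. By Lemma~\ref{lemma:types}, the indicated row has the right degree and type. These determine the subsystem, except for the pairs \no{31}, \no{32} and \no{45}, \no{46}.

The class $-K_X$ is divisible by $2$ on \no{31} and \no{45}. In contrast, \no{32} and \no{46} have lines in their smooth loci, namely $x_0=x_3=x_4=0$ and $u_0=u_1=0$. So the two surfaces in each pair are not isomorphic, and they realize both subsystems. The subsystems $(4,1)$ and $(2,1;1,1)$ are orthogonal to an exceptional class, so they belong to \no{32} and \no{46}.
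\end{proof}

\begin{proposition}
For the surfaces in Proposition~\ref{proposition:list}, the group $\Aut^0(X)$ is as in Big Table.
\end{proposition}

\begin{proof}
In each of these rows, the listed group has dimension $\delta(X)$. So we only have to show that it acts faithfully.

The equations of \no{16}, \no{29}, \no{30}, \no{40}, \no{47} have two monomials, so these surfaces carry a diagonal action of $\Gm^2$. Those of \no{17}, \no{19}, \no{20}, \no{21}, \no{34}, \no{41} have three monomials, which gives $\Gm$. On \no{32} and \no{33}, the group $\Gm$ acts with weights $(0,0,1,-1,-2)$ and $(-1,1,0,0,1)$. For \no{48} and \no{49}, we take the stabilizers in $\PGL_3$ of a flag and of two points.

For the other rows except \no{38}, we use an affine chart with coordinates $(s,t)$. It is $x_0=1$ or $y_1=1$; for \no{37}, \no{39}, \no{46} it is the corresponding chart of the plane $(u_0:u_1:u_2)$. The table below gives the weights of a torus on $(s,t)$, where ``all'' stands for $\Gm^2$, and a unipotent group with parameters $a,b,c$.
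\begin{center}
\renewcommand{\arraystretch}{1.2}\small
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
&$(s,t)$&torus&unipotent part&&$(s,t)$&torus&unipotent part\\
\hline
\no{14}&$(x_1,x_2)$&$(2,3)$&$(s,t+a)$&\no{36}&$(y_2,y_3)$&$(2,3)$&$(s+a,t+bs+c)$\\
\no{15}&$(x_1,x_2)$&$(2,3)$&$(s,t+as)$&\no{37}&$(u_0,u_1)$&$(1,2)$&$(s+a,t-2as+b)$\\
\no{18}&$(x_1,x_2)$&none&$(s,t+as)$&\no{39}&$(u_1,u_2)$&$(1,2)$&$(s,t+as)$\\
\no{24}&$(y_2,y_3)$&$(2,3)$&$(s+a,t+b)$&\no{42}&$(y_2,y_3)$&all&$(s+a,t+bs+c)$\\
\no{25}&$(y_2,y_3)$&all&$(s,t+as)$&\no{43}&$(y_1',y_2)$&$(1,2)$&$(s+a,t+bs+c)$\\
\no{26}&$(y_1',y_2)$&$(1,2)$&$(s,t+a)$&\no{44}&$(y_1',y_1'')$&all&$(s+a,t+b)$\\
\no{27}&$(x_2,x_3)$&$(1,2)$&$(s+a,t)$&\no{45}&$(y_1',y_1'')$&$(1,1)$&$(s+a,t+b)$\\
\no{28}&$(y_2,y_3)$&$(1,0)$&$(s,t+as)$&\no{46}&$(u_0,u_1)$&all&$(s,t+as)$\\
\no{31}&$(y_1',y_2)$&none&$(s,t+as)$&&&&\\
\hline
\end{tabular}
\end{center}
These affine maps generate the listed groups. Let us check that they extend to $X$; for \no{42} this is clear.

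Each hypersurface in $\PP^3$ or in a weighted projective space has the form $g\zeta=h$, where $\zeta$ is the last coordinate and $g,h$ do not involve it. The torus rescales $g$ and $h$. The homogenized unipotent maps fix $g$ and change $h$ by a multiple of $g$. So both are compensated by a change of $\zeta$. For \no{27}, the maps preserve the span of the coordinate functions $1,s,t,st,t(s^2+t)$. For \no{37}, \no{39}, \no{46}, they preserve the subscheme of the plane that is blown up.

Finally, the group of \no{38} is the stabilizer of the origin in the group of \no{42}, which is $\BB_2\times\Gm$.
\end{proof}

This gives all surfaces and groups in Main Theorem. The column $\rho$ follows from \eqref{eq:delta}, and the columns $\#$, $\tau$ and No are checked in Appendix~\ref{section:appendix}.

\section{Big Table}
\label{section:table}

Below, $\lambda\in\Bbbk\setminus\{0,1\}$. The column No gives the surfaces $Z$ such that $X$ is the blow up of $Z$ at a smooth point lying on no line.

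{\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3pt}
\begin{longtable}{|c|c|c|c|c|c|c|c|c|c|}
\hline
&$d$&$\rho$&$\#$&Type&$\tau$&No&$\Aut^0(X)$&equation&ambient space\\
\hline\hline
\endhead
\hline
\endfoot
\no1&1&1&1&$\tE_8$&1&--&$\Gm$&$y_3^2=y_2^3+y_1'y_1^5$&$\PP(1,1,2,3)$\\
\no2&1&1&3&$\tE_7\tA_1$&1&--&$\Gm$&$y_3^2=y_1^3y_1'y_2+y_2^3$&$\PP(1,1,2,3)$\\
\no3&1&1&4&$\tE_6\tA_2$&1&--&$\Gm$&$y_3^2=y_2^3+y_1'^2y_1^4$&$\PP(1,1,2,3)$\\
\no4&1&1&5&$2\tD_4$&1&--&$\Gm$&$y_3^2=y_2(y_2+y_1y_1')(y_2+\lambda y_1y_1')$&$\PP(1,1,2,3)$\\
\hline
\no5&2&1&1&$\tE_7$&2&--&$\Gm$&$y_2^2=y_1(y_1^2y_1''+y_1'^3)$&$\PP(1,1,1,2)$\\
\no6&2&1&2&$\tD_6\tA_1$&2&--&$\Gm$&$y_2^2=y_1y_1'(y_1y_1''+y_1'^2)$&$\PP(1,1,1,2)$\\
\no7&2&1&2&$\tA_7$&1&--&$\Ga$&$y_2^2=(y_1y_1''+y_1'^2)^2-y_1^4$&$\PP(1,1,1,2)$\\
\no8&2&1&3&$\tA_5\tA_2$&2&--&$\Gm$&$y_2^2=y_1''(y_1^2y_1''+y_1'^3)$&$\PP(1,1,1,2)$\\
\no9&2&1&4&$\tD_43\tA_1$&2&--&$\Gm$&$y_2^2=y_1y_1'y_1''(y_1'+y_1'')$&$\PP(1,1,1,2)$\\
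\no{10}&2&1&4&$2\tA_3\tA_1$&2&--&$\Gm$&$y_2^2=y_1y_1'(y_1y_1'+y_1''^2)$&$\PP(1,1,1,2)$\\
\no{11}&2&2&4&$\tE_6$&1&\no{14}&$\Gm$&$y_2^2=y_1^3y_1''+y_1'^4$&$\PP(1,1,1,2)$\\
\no{12}&2&2&5&$\tD_5\tA_1$&2&--&$\Gm$&$y_2^2=y_1'(y_1^2y_1''+y_1'^3)$&$\PP(1,1,1,2)$\\
\no{13}&2&2&6&$2\tA_3$&1&--&$\Gm$&$y_2^2=(y_1''^2+y_1y_1')(y_1''^2+\lambda y_1y_1')$&$\PP(1,1,1,2)$\\
\hline
\no{14}&3&1&1&$\tE_6$&3&--&$\Ga\rtimes_{(3)}\Gm$&$x_0x_2^2=x_1^3+x_3x_0^2$&$\PP^3$\\
\no{15}&3&1&2&$\tA_5\tA_1$&3&--&$\BB_2$&$x_0x_2^2=x_1^3+x_0x_3x_1$&$\PP^3$\\
\no{16}&3&1&3&$3\tA_2$&3&--&$\Gm^2$&$x_0x_2x_3=x_1^3$&$\PP^3$\\
\no{17}&3&2&3&$\tD_5$&1&\no{24}&$\Gm$&$x_0^2x_3=x_2(x_0x_2-x_1^2)$&$\PP^3$\\
\no{18}&3&2&3&$\tA_5$&3&--&$\Ga$&$x_0x_2^2=x_1^3+x_0^3+x_0x_3x_1$&$\PP^3$\\
\no{19}&3&2&4&$\tA_4\tA_1$&1&--&$\Gm$&$x_3(x_0x_2-x_1^2)=x_0^2x_1$&$\PP^3$\\
\no{20}&3&2&5&$\tA_32\tA_1$&1&\no{25}&$\Gm$&$x_3(x_0x_2-x_1^2)=x_0x_1^2$&$\PP^3$\\
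\no{21}&3&2&5&$2\tA_2\tA_1$&3&--&$\Gm$&$x_0x_2x_3=x_1^3+x_0x_1^2$&$\PP^3$\\
\no{22}&3&3&6&$\tD_4$&1&\no{26}&$\Gm$&$x_0^2x_3=x_1x_2(x_1+x_2)$&$\PP^3$\\
\no{23}&3&3&7&$2\tA_2$&3&--&$\Gm$&$x_0x_2x_3=x_1(x_1-x_0)(x_1-\lambda x_0)$&$\PP^3$\\
\hline
\no{24}&4&1&1&$\tD_5$&4&--&$\Ga^2\rtimes\Gm$&$y_3^2=y_2^3+y_1^2y_4$&$\PP(1,2,3,4)$\\
\no{25}&4&1&2&$\tA_32\tA_1$&4&--&$\BB_2\times\Gm$&$y_3^2=y_2y_4$&$\PP(1,2,3,4)$\\
\no{26}&4&2&2&$\tD_4$&2&--&$\Ga\rtimes_{(2)}\Gm$&$y_2^2=y_2'y_1^2+y_1'^4$&$\PP(1,1,2,2)$\\
\no{27}&4&2&3&$\tA_4$&1&\no{36}&$\BB_2$&$x_0x_1-x_2x_3=x_0x_4+x_1x_2+x_3^2=0$&$\PP^4$\\
\no{28}&4&2&3&$\tA_3\tA_1$&4&--&$\BB_2$&$y_3^2=y_1^6+y_2y_4$&$\PP(1,2,3,4)$\\
\no{29}&4&2&4&$\tA_22\tA_1$&2&--&$\Gm^2$&$y_2y_2'=y_1^3y_1'$&$\PP(1,1,2,2)$\\
\no{30}&4&2&4&$4\tA_1$&2&--&$\Gm^2$&$y_2y_2'=y_1^2y_1'^2$&$\PP(1,1,2,2)$\\
\no{31}&4&3&4&$\tA_3$&2&--&$\Ga$&$y_2^2=y_2'y_1y_1'+y_1^4+y_1'^4$&$\PP(1,1,2,2)$\\
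\no{32}&4&3&5&$\tA_3$&1&\no{37}&$\Gm$&$x_0x_1-x_2x_3=x_0x_3+x_2x_4+x_1x_3=0$&$\PP^4$\\
\no{33}&4&3&6&$\tA_2\tA_1$&1&\no{38}&$\Gm$&$x_0x_1-x_2x_3=x_1x_2+x_2x_4+x_3x_4=0$&$\PP^4$\\
\no{34}&4&3&6&$3\tA_1$&2&--&$\Gm$&$y_2y_2'=y_1^2y_1'(y_1'+y_1)$&$\PP(1,1,2,2)$\\
\no{35}&4&4&8&$2\tA_1$&2&--&$\Gm$&$y_2y_2'=y_1y_1'(y_1'-y_1)(y_1'-\lambda y_1)$&$\PP(1,1,2,2)$\\
\hline
\no{36}&5&1&1&$\tA_4$&5&--&$\UU_3\rtimes\Gm$&$y_3^2+y_2^3+y_1y_5=0$&$\PP(1,2,3,5)$\\
\no{37}&5&2&2&$\tA_3$&1&--&$\Ga^2\rtimes\Gm$&$u_2^2v_0+(u_0^2+u_1u_2)v_1=0$&$\PP^2\times\PP^1$\\
\no{38}&5&2&3&$\tA_2\tA_1$&1&\no{42}&$\BB_2\times\Gm$&&\\
\no{39}&5&3&4&$\tA_2$&1&\no{43}&$\BB_2$&$u_0u_1v_0+(u_1^2+u_0u_2)v_1=0$&$\PP^2\times\PP^1$\\
\no{40}&5&3&5&$2\tA_1$&1&\no{44}&$\Gm^2$&$u_0^2v_0+u_1u_2v_1=0$&$\PP^2\times\PP^1$\\
\no{41}&5&4&7&$\tA_1$&1&\no{45}, \no{46}&$\Gm$&$u_0u_1v_0+(u_0+u_1)u_2v_1=0$&$\PP^2\times\PP^1$\\
\hline
\no{42}&6&1&1&$\tA_2\tA_1$&6&--&$\BB_3$&--&$\PP(1,2,3)$\\
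\no{43}&6&2&2&$\tA_2$&3&--&$\UU_3\rtimes\Gm$&$y_1y_3=y_2^2+y_1'^4$&$\PP(1,1,2,3)$\\
\no{44}&6&2&2&$2\tA_1$&2&--&$\BB_2\times\BB_2$&$y_1y_2=y_1'^2y_1''$&$\PP(1,1,1,2)$\\
\no{45}&6&3&3&$\tA_1$&2&--&$\Ga^2\rtimes\Gm$&$y_1y_2=y_1'y_1''(y_1'+y_1'')$&$\PP(1,1,1,2)$\\
\no{46}&6&3&4&$\tA_1$&1&\no{48}&$\BB_2\times\Gm$&$u_0v_0+u_1v_1+u_2v_2=u_0v_1+u_2v_2=0$&$\PP^2\times\PP^2$\\
\no{47}&6&4&6&smooth&1&\no{49}&$\Gm^2$&$u_0v_0w_0=u_1v_1w_1$&$(\PP^1)^3$\\
\hline
\no{48}&7&2&2&$\tA_1$&1&\no{50}&$\BB_3$&&\\
\no{49}&7&3&3&smooth&1&\no{51}, \no{52}&$\BB_2\times\BB_2$&&\\
\hline
\no{50}&8&1&0&$\tA_1$&4&--&$\Ga^3\rtimes(\GL_2/\mumu_2)$&--&$\PP(1,1,2)$\\
\no{51}&8&2&1&smooth&1&\no{53}&$\Ga^2\rtimes\GL_2$&$u_0v_0=u_1v_1$&$\PP^2\times\PP^1$\\
\no{52}&8&2&0&smooth&2&--&$\PGL_2\times\PGL_2$&--&$\PP^1\times\PP^1$\\
\hline
\no{53}&9&1&0&smooth&3&--&$\PGL_3$&--&$\PP^2$\\
\end{longtable}
}

\appendix

\section{Lines and the Fano--Weil index}
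\label{section:appendix}

\subsection*{The number of lines}
Let $d=1$, and use the equations in the proof of Proposition~\ref{proposition:d1}. A member of $|-K_X|$ is a line exactly when it contains a singular point of $X$. This gives $1,2,2,2$ lines on \no1--\no4. Any other line misses the base point of the pencil and meets each member once. So the other lines are the curves $z=p(x,y)$, $w=q(x,y)$ on $X$, where $\deg p=2$ and $\deg q=3$. The forms $p$ and $q$ must be $\Gm$-invariant. The only invariant monomials of these degrees are $x^2y$ for \no3 and $xy$ for \no4. This gives $0,1,2,3$ further lines.

Let $d=2$. Every line on $X$ lies over an invariant line $\ell\subset\PP^2$. There is one line over $\ell$ if $f|_\ell=0$, two if $f|_\ell$ is a non-zero square, and none otherwise. The invariant lines are $x=0$ for \no7; the line $z=0$ and the lines through $(0:0:1)$ for \no9; and the three coordinate lines in the other cases. For \no5--\no{13} we get $1,2,2,3,4,4,4,5,6$ lines.

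Let $3\leqslant d\leqslant 7$. Each orbit of the Weyl group of $R(X)$ meets a closed chamber exactly once. So, by Lemma~\ref{lemma:classes}, the number $\#(X)$ is the number of its orbits on the exceptional classes. For a partition $\pi$, let $p(\pi)$ be the number of parts. The corresponding product of symmetric groups has
$$
n(\pi)=\binom{p(\pi)}{2}+(\text{the number of parts larger than }1)
$$
orbits on unordered pairs.
\begin{itemize}
\item If $d=7$, there are three classes, and the reflection swaps two of them.
\item If $d=6$, the classes form a $3\times2$ array, and the subsystem $(\pi;\pi')$ has $p(\pi)p(\pi')$ orbits.
\item If $d=5$, the classes are the pairs in a set of five elements, so $\#(X)=n(\pi)$.
\item If $d=4$, the classes are $-\frac14K+\frac12\sum\pm\varepsilon_i$ with an even number of minus signs. On all choices of signs, a block $m$ has $m+1$ orbits and a block $\ul m$ has two. Changing all five signs reverses the parity, so $\#(X)$ is half the product of these numbers. The subsystem of \no{35} is $(\ul2,1,1,1)$, because $(2,2,1)$ would give a line in the smooth locus.
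\item If $d=3$, the orbits of $\tE_6$, $3\tA_2$, $\tD_5$, $\tD_4$ have sizes $27$, $9+9+9$, $1+10+16$, $1+1+1+8+8+8$. Under $\tA_5\tA_1$, the classes split into the $15$ pairs in a set of six elements and a $6\times2$ array. So a subsystem $\pi\subset\tA_5$ has $n(\pi)+2p(\pi)$ orbits, and $\pi+\tA_1$ has $n(\pi)+p(\pi)$. The first formula applies to \no{18}, \no{23} with $\pi=(6),(3,3)$. The second applies to \no{15}, \no{19}, \no{20}, \no{21} with $\pi=(6),(5,1),(4,2),(3,3)$.
\end{itemize}
Applied to the subsystems in the proof of Proposition~\ref{proposition:list}, these rules give the column $\#$.

\subsection*{Divisibility of $-K_X$}
The class $-K_X$ is divisible by the number listed in the column $\tau$. For $d\geqslant 4$, this is the adjunction formula. On the cubics with $\tau=3$, the plane $x_0=0$ cuts out a triple line. On the double planes with $\tau=2$, the form $f$ has a linear factor, which cuts out a double line.

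\subsection*{The column No}
A surface $X$ is the blow up of some $Z$ at a smooth point lying on no line exactly when it has a line in its smooth locus. If $X$ is in Big Table, then so is $Z$, with the same type and with degree $d+1$.

Conversely, let $\delta(Z)\geqslant 3$. The blow up of $Z$ at a general point has $\delta\geqslant 1$, so it is in Big Table. Its row is determined by its degree, its type and the condition $\tau=1$. This gives all entries except those for \no{11} and \no{22}, where the required lines were found in Step~1 of the proof of Proposition~\ref{proposition:special}. In every row with a dash, either $-K_X$ is divisible, or no row of degree $d+1$ has the same type.

\subsection*{The Fano--Weil index}
It remains to bound $\tau=\tau(X)$ from above. It equals $1$ in the rows with an entry in the column No. In general, write $-K_X\sim\tau A$. Let $N$ be the least common multiple of the exponents of the local class groups; the exponent is $n+1$ for $\tA_n$ and $2$ for $\tD_4$. Since $K_X\cdot A$ and $NA^2$ are integers, we have
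$$
\tau\mid d\qquad\text{and}\qquad \tau^2\mid Nd.
$$
This gives the listed value in all remaining rows except \no7, \no{13} and \no{31}.

For \no{31}, the class $-\frac12K+\varepsilon_5$ is a sum of two exceptional classes and is orthogonal to $R(X)=(\ul3,1,1)$. Its intersection with $A$ is therefore an integer, and it equals $2/\tau$. Hence $\tau=2$.

For \no7 and \no{13}, suppose that $-K_X\sim 2A$. As in \cite{CP}, restrict to a smooth curve $C\in|-K_X|$. By Kawamata--Viehweg vanishing, $H^1(X,\OOO_X(K_X+A))=0$, so a non-zero section of the degree one bundle $\OOO_C(A)$ lifts to $X$. Then $-K_X\sim 2L$ for a line $L$, so $f$ has a linear factor. This is false in both cases, and hence $\tau=1$.

\end{document}
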